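\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem \ref{thm:main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\htt}{ht}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\RR}{{\mathcal R}}

\begin{document}

\title[Absolute connectedness of Chevalley groups]{Absolute connectedness of Chevalley groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gismatullin's theorem that, for a split semisimple group $G$ over an infinite field $k$, the derived subgroup of $G(k)$ is $12$-\emph{absolutely connected} and definable without parameters. The proof needs only the basic properties of root subgroups and Ramsey's theorem. It avoids the Gauss decomposition with prescribed semisimple part, treats all split reductive groups at once, and lowers the constant from $12$ to $9$.
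\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be a group, possibly carrying further first order structure, and let $\Gamma^*$ be a sufficiently saturated elementary extension. For a small set $A$ of parameters, the component ${\Gamma^*}^{\infty}_A$ is the least $A$-invariant subgroup of bounded index in $\Gamma^*$. Gismatullin \cite{gis} studied the groups for which this component is all of $\Gamma^*$, whatever structure and parameters are chosen. He measured this property by a combinatorial one: $\Gamma$ is \emph{$n$-absolutely connected} if $P^n=\Gamma$ for each \emph{thick} subset $P$ of $\Gamma$ (see \ref{def:thick} and \ref{def:ac}).

His main theorem on linear groups \cite[Theorem 6.7]{gis} is the following statement, for semisimple $G$ and with the constant $12$. The class $\W_3$ and the radical $\RR_{tc}$ are recalled in (\ref{def:ac}).

\begin{thm}
Suppose $G$ is a connected reductive group, defined and split over an infinite field $k$, and put $D=[G(k),G(k)]$.
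\begin{enumerate}
\item $D$ belongs to $\W_3$ and is $9$-absolutely connected, hence also $12$-absolutely connected.
\item Each element of $D$ is a product of two commutators. In particular $D$ is $\emptyset$-definable in the pure group $G(k)$.
\item $D=\RR_{tc}(G(k))$.
\end{enumerate}
\end{thm}

We keep the plan of \cite{gis}: the conjugacy class $C$ of a regular element of the split torus satisfies $C^3=D$, and a fixed power of any thick set contains such a class. In \cite{gis}, which has the only earlier proof known to us, this plan is carried out with three tools.
\begin{itemize}
\item The equality $C^3=D$ is deduced from the Gauss decomposition with prescribed semisimple part, a substantial theorem due to Ellers and Gordeev \cite{eg} and reproved uniformly by Chernousov, Ellers and Gordeev \cite{ceg}.
\item That theorem is applied to absolutely almost simple, simply connected groups. The general case is reached through product decompositions, restriction of scalars, universal coverings and results of Borel and Tits.
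\item A conjugacy class is placed inside $P^4$ by a compactness argument with types in a saturated model.
\end{itemize}

We use none of these. Let $U$ and $U^-$ be the groups generated by the positive and by the negative root subgroups. The class $C$ contains a coset of each, so $C^2$ contains a translate of $U^-U$. The point is that $C^2$ is closed under conjugation by $U$, and therefore contains a translate of $UU^-U$ as well. Thus $C^3$ contains a translate of $UU^-UU^-$, and this product is the whole group by a short reduction to $2\times 2$ matrices. As for thick sets, one application of Ramsey's theorem puts a suitable class inside $P^3$. We do not recover the stronger consequence of \cite{eg} that, for almost simple $G$, already $C^2$ contains all noncentral elements of $D$; the theorem does not require it.

Several ingredients are known, and we prove them here so that the argument can be seen in full. The factorization (\ref{lem:four}) is due to Vavilov, Smolensky and Sury \cite[Theorem 1]{vss}, who combined a computation of Bass \cite{bass} with the rank reduction of Tavgen \cite{tav}. We give Tavgen's argument, descending to rank one in a single step, as a remark in \cite[\S4]{ssv} allows. Removing a triangular factor by conjugation is a familiar device \cite[Corollary 1]{ssv}, and Smolensky \cite{smo} used the same factorization to bound commutator width. Bounded commutator width was used for definability by Bunina \cite{bun}. Lemma \ref{lem:coset} is classical, and versions of (\ref{lem:type}), (\ref{lem:coset}) and (\ref{lem:seq}) occur in \cite{gis}. Our contribution is the derivation of (\ref{prop:three}) from the factorization, together with the direct Lemma \ref{lem:cube}.

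\section{Notation and prerequisites}

This section fixes our conventions, which agree with those of \cite{gis}.

\subsection{Group theory}
The identity of a group $\Gamma$ is $e$. We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. For $A,B\subseteq\Gamma$ we put $AB=\{ab: a\in A,\ b\in B\}$ and $a^B=\{a^b : b\in B\}$, and $A^n$ is the set of products of $n$ elements of $A$.

\subsection{Thickness}

\begin{definition}[{\cite[Definition 3.1]{modcon}}] \label{def:thick}
A set $P\subseteq\Gamma$ is \emph{thick} if $P=P^{-1}$ and there is $n\in\N$ with this property: whenever $g_1,\ldots,g_n\in\Gamma$, some $g_i^{-1}g_j$ with $i<j$ lies in $P$.
\end{definition}

Constant sequences show that $e\in P$, so $P\subseteq P^2\subseteq P^3\subseteq\cdots$. We shall use Ramsey's theorem in its infinite form: if the two-element subsets of $\N$ are coloured with finitely many colours, then there is an infinite $I\subseteq\N$ whose two-element subsets all have the same colour.

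\section{Absolutely connected groups}

Here we recall the notions which appear in the theorem, in their combinatorial form, and prove two lemmas valid in every group.

\begin{definition}[{\cite[2.3, 2.4, 3.2, 5.1]{gis}}] \label{def:ac}
Let $\Gamma$ be a group.
\begin{enumerate}
\item $\Gamma$ is \emph{$n$-absolutely connected} if $P^n=\Gamma$ for all thick $P\subseteq\Gamma$.
\item $\Gamma$ belongs to $\W_n$ if there are arbitrarily long sequences $(g_i)$ in $\Gamma$ such that, for all $i<j$, each element of $\Gamma$ is a product of at most $n$ conjugates of $(g_i^{-1}g_j)^{\pm1}$.
\item $\Gamma$ is \emph{type-absolutely connected} if $P_0=\Gamma$ for every sequence $(P_m)_{m\in\N}$ of thick subsets with $P_{m+1}^2\subseteq P_m$ for all $m$.
\item $\RR_{tc}(\Gamma)$ is the type-absolutely connected subgroup of $\Gamma$ which contains all the others.
\end{enumerate}
\end{definition}

The first lemma takes the place of \cite[Corollary 1.4]{gis}. It imitates the usual proof that a subgroup of finite index contains a normal subgroup of finite index.

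\begin{lemma} \label{lem:cube}
Suppose $P\subseteq\Gamma$ is thick and $(g_i)_{i\in\N}$ is a sequence in $\Gamma$. Then $(g_i^{-1}g_j)^{\Gamma}\subseteq P^3$ for some $i<j$.
\end{lemma}
\begin{proof}
By thickness, the sets $F\subseteq\Gamma$ with $f^{-1}f'\notin P$ for all distinct $f,f'\in F$ have bounded finite size. Take a maximal one. Then $\Gamma=FP$.

Colour each pair $i<j$ by the set $\{f\in F : (g_i^{-1}g_j)^f\notin P\}$, and let $I$ be an infinite set on which the colour is constant. This colour is empty. Indeed, if it contained $f$, then $(g_if)^{-1}(g_jf)\notin P$ for all $i<j$ in $I$, contradicting thickness. Fix $i<j$ in $I$ and put $g=g_i^{-1}g_j$. Writing an arbitrary element of $\Gamma$ as $fp$ with $f\in F$ and $p\in P$, we get $g^{fp}=p^{-1}g^fp\in P^3$.
\end{proof}

The second lemma is needed only for part (3) of the theorem.

\begin{lemma} \label{lem:type}
An $n$-absolutely connected group is type-absolutely connected, and a type-absolutely connected group is perfect.
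\end{lemma}
\begin{proof}
If $\Gamma$ is $n$-absolutely connected and $(P_m)$ is as in (\ref{def:ac}(3)), then $P_0\supseteq P_n^{2^n}\supseteq P_n^n=\Gamma$.

If $\Gamma$ is not perfect, then its abelianization has a nontrivial character, so there are a homomorphism $\chi\colon\Gamma\to\R/\Z$ and $g\in\Gamma$ with $\varepsilon=\|\chi(g)\|>0$. Here $\|\cdot\|$ is the distance to $0$. The sets $P_m=\{x\in\Gamma : \|\chi(x)\|<2^{-m}\varepsilon\}$ are thick by the pigeonhole principle. They satisfy $P_{m+1}^2\subseteq P_m$, but $g\notin P_0$.
\end{proof}

\section{Split linear groups}

We now prove the theorem. Our notation is as follows:
\begin{itemize}
\item $k$ is an infinite field, $G$ is a connected reductive $k$-split group, and $T$ is a $k$-split maximal torus of $G$;
\item $\Phi$ is the (reduced) root system, with positive roots $\Phi^+$, simple roots $\Pi$, height function $\htt$, coroots $\alpha^\vee$ and reflections $\sigma_\alpha$;
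\item $U_\alpha$ is the group of $k$-points of the root subgroup of $\alpha\in\Phi$;
\item $U$, $U^-$ and $E$ are the subgroups of $G(k)$ generated by the $U_\alpha$ with $\alpha$ in $\Phi^+$, $-\Phi^+$ and $\Phi$ respectively.
\end{itemize}
An element $t\in T(k)$ is \emph{regular} if $\alpha(t)\neq1$ for all $\alpha\in\Phi$.

All that we need about $G$ is contained in four textbook facts \cite[II.1.2--1.4, II.1.9]{jan}. The last one is a weak form of the Bruhat decomposition.
\begin{itemize}
\item[(R1)] There are isomorphisms $x_\alpha\colon(k,+)\to U_\alpha$ with $tx_\alpha(a)t^{-1}=x_\alpha(\alpha(t)a)$ for $t\in T(k)$ and $a\in k$. In particular $T(k)$ normalizes $U$, $U^-$ and $E$.
\item[(R2)] For $\alpha\in\Phi$ there is a homomorphism $\varphi_\alpha\colon\SL_2(k)\to G(k)$ which maps the upper and lower unitriangular groups onto $U_\alpha$ and $U_{-\alpha}$, and $\diag(s,s^{-1})$ to $\alpha^\vee(s)\in T(k)$. Its image contains an element $w_\alpha$ with $w_\alpha U_\beta w_\alpha^{-1}=U_{\sigma_\alpha(\beta)}$ for all $\beta\in\Phi$.
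\item[(R3)] For $\beta\neq\pm\alpha$, the group $[U_\alpha,U_\beta]$ is contained in the group generated by the $U_{i\alpha+j\beta}$ with $i,j\geq1$ and $i\alpha+j\beta\in\Phi$.
\item[(R4)] $G(k)$ is generated by $T(k)$ and $E$.
\end{itemize}

\begin{lemma} \label{lem:four}
$E=UU^-UU^-$.
\end{lemma}
\begin{proof}
In $\SL_2(k)$, if $c\neq0$, then
\[
\begin{pmatrix} a&b\\ c&d\end{pmatrix}=
\begin{pmatrix} 1&(a-1)/c\\ 0&1\end{pmatrix}
\begin{pmatrix} 1&0\\ c&1\end{pmatrix}
\begin{pmatrix} 1&(d-1)/c\\ 0&1\end{pmatrix}.
\]
If $c=0$, then right multiplication by $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ makes the lower left entry nonzero. Hence the group $L_\alpha=\varphi_\alpha(\SL_2(k))$ equals $U_\alpha U_{-\alpha}U_\alpha U_{-\alpha}$.

Put $X=UU^-UU^-$ and fix $\alpha\in\Pi$. Let $V$ and $V^-$ be generated by the groups $U_\beta$ and $U_{-\beta}$ respectively, for $\beta\in\Phi^+\setminus\{\alpha\}$. Such a $\beta$ has a positive coefficient at a simple root other than $\alpha$, so any root $j\beta\pm i\alpha$ with $i,j\geq1$ is again in $\Phi^+\setminus\{\alpha\}$. By (R3), $L_\alpha$ normalizes $V$, and likewise $V^-$. Therefore
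\[
X=(U_\alpha V)(U_{-\alpha}V^-)(U_\alpha V)(U_{-\alpha}V^-)=L_\alpha\, VV^-VV^-,
\]
and so $L_\alpha X=X$. Every root is the image of a simple root under a product of simple reflections, so by (R2) the groups $L_\alpha$, $\alpha\in\Pi$, generate $E$. Thus $EX=X$, and $e\in X\subseteq E$ gives $X=E$.
\end{proof}

\begin{lemma} \label{lem:coset}
If $t\in T(k)$ is regular, then $tU\subseteq t^{U}$ and $tU^-\subseteq t^{U^-}$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $U$. List the positive roots as $\beta_1,\ldots,\beta_m$ in order of nondecreasing height, and put $K_i=\langle U_{\beta_j} : j\geq i\rangle$. By (R3) each $K_i$ is normal in $U$, so $K_i=U_{\beta_i}K_{i+1}$. Since $K_1=U$ and $K_{m+1}=\{e\}$, it is enough to conjugate each element of $tK_i$ into $tK_{i+1}$ by an element of $U$.

Let $\beta=\beta_i$ and $g=t\,x_\beta(a)\,u$, where $u\in K_{i+1}$. For $y=x_\beta(b)$, (R1) gives
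\[
g^y=t\;x_\beta\bigl(a+(1-\beta(t)^{-1})b\bigr)\;u^y.
\]
As $\beta(t)\neq1$, we can choose $b$ so that the middle factor is trivial.
\end{proof}

The next proposition is the main step. For absolutely almost simple, simply connected $G$ and $t_1=t_2=t_3$ it is \cite[Proposition 6.4]{gis}.

\begin{proposition} \label{prop:three}
Suppose $t_1,t_2,t_3\in T(k)\cap E$ are regular, and let $C_i=t_i^E$. Then $C_1C_2C_3=E$.
\end{proposition}
\begin{proof}
By (\ref{lem:coset}) and (R1), the set $Y=U^-t_1\cdot t_2U$ lies in $C_1C_2$. For $u\in U$ we have $Yu^{-1}=Y$, so $uY=uYu^{-1}\subseteq C_1C_2$. Thus $UY\subseteq C_1C_2$. Using (\ref{lem:coset}) once more, and then (R1) and (\ref{lem:four}), we obtain
\[
C_1C_2C_3\supseteq UU^-t_1t_2U\cdot t_3U^-=UU^-UU^-\,t_1t_2t_3=E. \qedhere
\]
\end{proof}

It remains to supply regular elements. This is the only place where we use that $k$ is infinite.

\begin{lemma} \label{lem:seq}
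There is a sequence $(g_i)_{i\in\N}$ in $T(k)\cap E$ such that $g_i^{-1}g_j$ is regular whenever $i<j$.
\end{lemma}
\begin{proof}
By (R2), $h(s)=\prod_{\alpha\in\Phi^+}\alpha^\vee(s)$ defines a homomorphism $h\colon k^\times\to T(k)\cap E$. For $\beta\in\Pi$ we have $\sum_{\alpha\in\Phi^+}\langle\beta,\alpha^\vee\rangle=2$, because $\sigma_\beta$ permutes the positive roots other than $\beta$. Hence $\beta(h(s))=s^{2\htt(\beta)}$ for all $\beta\in\Phi$. The set $S$ of those $s$ for which $h(s)$ is not regular is therefore finite. Choose successively $s_j\in k^\times\setminus\bigcup_{i<j}s_iS$, and put $g_j=h(s_j)$.
\end{proof}

\begin{theorem} \label{thm:main}
Suppose $G$ is a connected reductive group, defined and split over an infinite field $k$, and put $D=[G(k),G(k)]$.
\begin{enumerate}
\item $D$ belongs to $\W_3$ and is $9$-absolutely connected, hence also $12$-absolutely connected.
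\item Each element of $D$ is a product of two commutators. In particular $D$ is $\emptyset$-definable in the pure group $G(k)$.
\item $D=\RR_{tc}(G(k))$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (2), showing at the same time that $D=E$. By (R1) and (R4), $E$ is normal in $G(k)$ with abelian quotient, so $D\subseteq E$. By (\ref{lem:seq}) there is a regular $t\in T(k)\cap E$. Let $C=t^E$. Applying (\ref{prop:three}) to $t^{-1},t,t^{-1}$, we get
\[
E=Et=C^{-1}CC^{-1}t\subseteq(C^{-1}C)^2.
\]
An element of $C^{-1}C$ has the form $c^{-1}c^x=[c,x]$ with $c,x\in E$. So each element of $E$ is a product of two commutators. Consequently $D=E$, and this subgroup is defined in $G(k)$ by the formula
\[
\exists a\,\exists b\,\exists c\,\exists d\quad x=[a,b][c,d].
\]

(1) Take $(g_i)_{i\in\N}$ from (\ref{lem:seq}). By (\ref{prop:three}), $\bigl((g_i^{-1}g_j)^D\bigr)^3=D$ for all $i<j$, so $D$ belongs to $\W_3$. If $P\subseteq D$ is thick, then by (\ref{lem:cube}) one of the classes $(g_i^{-1}g_j)^D$ lies in $P^3$. Hence $P^9=D$, and also $P^{12}=D$.

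(3) By (1) and (\ref{lem:type}), $D$ is type-absolutely connected. Any type-absolutely connected subgroup $H$ of $G(k)$ is perfect by (\ref{lem:type}), so $H=[H,H]\subseteq D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bass} H. Bass, \emph{$K$-theory and stable algebra}, Publ. Math. Inst. Hautes \'Etudes Sci. 22 (1964), 5--60.

\bibitem{bun} E. I. Bunina, \emph{Elementary equivalence of Chevalley groups over fields}, arXiv:math/0702044.

\bibitem{ceg} V. Chernousov, E. W. Ellers, N. Gordeev, \emph{Gauss decomposition with prescribed semisimple part: short proof}, J. Algebra 229 (2000), 314--332.

\bibitem{eg} E. W. Ellers, N. Gordeev, \emph{Gauss decomposition with prescribed semisimple part in classical Chevalley groups}, Comm. Algebra 22 (1994), 5935--5950; part II, \emph{Exceptional cases}, Comm. Algebra 23 (1995), 3085--3098.

\bibitem{gis} J. Gismatullin, \emph{Absolute connectedness and classical groups}, arXiv:1002.1516.

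\bibitem{modcon} J. Gismatullin, \emph{Model theoretic connected components of groups}, Israel J. Math. 184 (2011), 251--274.

\bibitem{jan} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem{smo} A. Smolensky, \emph{Commutator width of Chevalley groups over rings of stable rank $1$}, arXiv:1410.3427.

\bibitem{ssv} A. Smolensky, B. Sury, N. Vavilov, \emph{Gauss decomposition for Chevalley groups, revisited}, arXiv:1109.5254.

\bibitem{tav} O. I. Tavgen, \emph{Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Izv. Akad. Nauk SSSR Ser. Mat. 54 (1990), 97--122.

\bibitem{vss} N. A. Vavilov, A. V. Smolensky, B. Sury, \emph{Unitriangular factorisations of Chevalley groups}, arXiv:1107.5414.

\end{thebibliography}

\end{document}
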